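\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\vip}{\vskip0.15cm}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\rd}{{\mathbb{R}^2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theo}{\indent Theorem}
\newtheorem{prop}[theo]{\indent Proposition}
\newtheorem{lem}[theo]{\indent Lemma}
\newtheorem{defin}[theo]{\indent Definition}

\begin{document}

\title{A short proof of regularization by soft potentials\\
for a linear Boltzmann equation with cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Fournier showed that a two-dimensional linear Boltzmann equation
with angular cutoff and a very soft potential, started from the uniform law
on a circle, has a solution that is a function at almost every time.
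We give a short, self-contained proof. Outside the circle, gain and loss
balance as nonnegative measures, and the regularization follows by inserting
two kinds of test functions into this identity. The angular cross section
need not vanish near zero. A brief additional argument gives a density at
every positive time.
\end{abstract}

\section{Introduction}

Consider particles in the plane that collide with a fixed background, whose
velocity distribution is the initial law $f_0$ of the particles themselves.
Their velocity distribution $f_t$ at time $t$ obeys the linear Boltzmann
equation
\begin{equation}\label{wbe}
\frac{d}{dt}\int_\rd f_t(dv)\varphi(v)=\int_\rd f_t(dv)\int_\rd f_0(dv_*)
|v-v_*|^\gamma\int\beta(d\theta)[\varphi(v')-\varphi(v)].
\end{equation}
Here $\varphi$ is a test function, $\beta$ is the angular cross section and,
identifying $\rd$ with $\mathbb{C}$,
\begin{equation}\label{vprime}
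v'=\frac{v+v_*}{2}+e^{i\theta}\,\frac{v-v_*}{2}.
\end{equation}
Replacing $f_0(dv_*)$ by $f_t(dv_*)$ gives the spatially homogeneous Boltzmann
equation, for which see \cite{villani}. Two mechanisms can make $f_t$ smoother
than $f_0$.

\vip

$\bullet$ The usual one is the infinite mass of $\beta$ near $\theta=0$.
For the nonlinear equation, see Alexandre-Desvillettes-Villani-Wennberg
\cite{advw} and Desvillettes-Wennberg \cite{dw}, and, for measure initial data,
Fournier \cite{f15} and Morimoto-Wang-Yang \cite{mwy}.

$\bullet$ Fournier \cite{f08} found another one, which works when $\beta$ is
finite: the singularity of $|v-v_*|^\gamma$. If $\gamma\in(-2,-1)$ and $f_0$ is
uniform on a circle $C$ centered at $0$, then (\ref{wbe}) has a solution with a
density for a.e. $t>0$.

\vip

This note simplifies the proof of the second result. The main task is to show
that $f_t(C)=0$. In \cite{f08}, which contains the only earlier proof we know
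of, the equation is reduced to a radial one and extended to some discontinuous
test functions by Lusin's theorem. The fluxes out of and into a thin annulus
around $C$ are then estimated from below and from above, and a lemma of
de la Vall\'ee Poussin type is used to let the width of the annulus tend to $0$.
We need none of these steps, because our test functions vanish on $C$.

\vip

{\bf The idea.} Put $p=|\gamma|-1$. Mass lying on $C$ is sent to distance about
$x$ from $C$ at rate $x^{-1-p}dx$. It then waits for its next collision during
a time at least of order $x^{p}$. Since $\int_0^1x^{-1-p}x^p\,dx=\infty$,
spending a positive time on $C$ would force the solution to spend an infinite
time near $C$, within a bounded time interval. Lemma \ref{circle} makes this
rigorous with a single test function, $\min({\rm dist}(v,C),1)^p$.

\vip

A similar balance between entrance rates and holding times is classical for
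countable Markov chains with an instantaneous state, starting with an example
of Kolmogorov; see Reuter \cite{reuter} and Chen-Renshaw \cite{cr}. No result of
that theory is used here. Two ingredients come from \cite{f08} and are proved
again below: the construction of a solution by truncation and compactness, and
the observation that collisions spread the modulus of every nonzero velocity.

\vip

Section \ref{res} contains the statements and Section \ref{pf} the proof of the
theorem. The appendix contains an elementary integral bound and the extension
to all positive times.

\section{Main result}\label{res}

We make one assumption on the cross section.

\vip

{\bf Assumption $(A)$:} $\beta$ is an even nonnegative measure on
$[-\pi/2,\pi/2]\setminus\{0\}$, and its mass $\Lambda$ is finite and nonzero.

\vip

We write $\la\mu,\varphi\ra=\int\varphi\,d\mu$ and use the same notion of
solution as \cite{f08}.

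\begin{defin}
A solution to $LB(f_0,\gamma,\beta)$ is a family $(f_t)_{t\geq0}$ of
probability measures on $\rd$ such that, for every globally Lipschitz
$\varphi:\rd\to\rr$ and every $t\geq0$,
\begin{equation}\label{lbe}
\la f_t,\varphi\ra=\la f_0,\varphi\ra+\int_0^t\la f_s,L\varphi\ra\,ds,
\end{equation}
where
\begin{equation}\label{dfL}
L\varphi(v)=\int_\rd f_0(dv_*)\indiq_{\{v_*\neq v\}}|v-v_*|^\gamma
\int\beta(d\theta)[\varphi(v')-\varphi(v)].
\end{equation}
\end{defin}

\begin{theo}\label{main}
Assume $(A)$, let $\gamma\in(-2,-1)$, and let $f_0$ be the uniform law on
$\{|v|=r_0\}$ for some $r_0>0$. Then $LB(f_0,\gamma,\beta)$ has a radially
symmetric solution. For every such solution, $f_t$ is absolutely continuous
with respect to the Lebesgue measure on $\rd$ for a.e. $t>0$.
\end{theo}

This contains the main theorem of \cite{f08}, where $\beta$ is also required to
vanish in a neighborhood of $0$. For the solution that we construct, no
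exceptional times occur.

\begin{prop}\label{all}
Under the same assumptions, there is a solution such that $f_t$ has a density
for every $t>0$, and $t\mapsto f_t$ is continuous from $(0,\infty)$ to
$L^1(\rd)$.
\end{prop}

Proposition \ref{all} plays no part in the proof of Theorem \ref{main}.

\section{Proof}\label{pf}

We take $r_0=1$. The general case follows by considering the image of
$f_{r_0^\gamma t}$ under $v\mapsto r_0v$. Set
$$
C=\{|v|=1\},\qquad \rho(v)=\big||v|-1\big|,\qquad p=|\gamma|-1\in(0,1).
$$
Since $f_0$ has no atom, we drop the indicator in (\ref{dfL}).
Fix $v=re^{i\omega}$ and write $v_*=e^{i(\omega+\alpha)}$, so that $\alpha$ is
uniform on $[-\pi,\pi]$ under $f_0$. By (\ref{vprime}),
$v'=e^{i\theta/2}(v\cos\frac\theta2-iv_*\sin\frac\theta2)$, whence
\begin{equation}\label{polar}
|v-v_*|=|r-e^{i\alpha}|,\qquad
|v'|^2=r^2\cos^2\tfrac\theta2+\sin^2\tfrac\theta2+r\sin\theta\sin\alpha .
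\end{equation}
The collision frequency and the gain operator, acting on Borel functions
$\varphi\geq0$, are
$$
\nu(v)=\Lambda\int_\rd f_0(dv_*)|v-v_*|^\gamma,\qquad
G\varphi(v)=\int_\rd f_0(dv_*)|v-v_*|^\gamma\int\beta(d\theta)\varphi(v').
$$
Both take values in $[0,\infty]$. For $\e\in(0,1)$, let $L_\e$ be the operator
(\ref{dfL}) with $\max(|v-v_*|,\e)^\gamma$ in place of $|v-v_*|^\gamma$.
Put $K=\Lambda(1+1/p)$ and $\kappa=\Lambda/(1-p)$. A direct integration, carried
out in the appendix, gives
\begin{gather}
\nu(v)\leq K\rho(v)^{-p}\quad\hbox{for } v\notin C,\label{b1}\\
|L\varphi|\leq\kappa,\quad |L_\e\varphi|\leq\kappa,\quad
|L\varphi-L_\e\varphi|\leq\kappa\e^{1-p}
\quad\hbox{for $1$-Lipschitz }\varphi.\label{b2}
\end{gather}

\begin{prop}\label{exist}
$LB(f_0,\gamma,\beta)$ has a radially symmetric solution.
\end{prop}

We postpone the standard proof to the end of the section. In the next three
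lemmas, $(f_t)_{t\geq0}$ is any radially symmetric solution. It is weakly
continuous in time by (\ref{lbe}) and (\ref{b2}), and we set
$F_t=\int_0^tf_s\,ds$, a measure of mass $t$. Everything rests on the following
identity.

\begin{lem}\label{balance}
For every $t\geq0$ and every Borel function $\varphi\geq0$ vanishing on $C$,
\begin{equation}\label{bal}
\la f_t,\varphi\ra+\la F_t,\nu\varphi\ra=\la F_t,G\varphi\ra
\quad\hbox{in }[0,\infty],
\end{equation}
where $\nu\varphi=0$ on $C$ by convention.
\end{lem}

\begin{proof}
Suppose first that $\varphi$ is Lipschitz, with compact support in the open set
$\Omega=\rd\setminus C$. Then $\nu\varphi$ is bounded by (\ref{b1}),
$L\varphi=G\varphi-\nu\varphi$ on all of $\rd$, and $\la f_0,\varphi\ra=0$.
Thus (\ref{lbe}) gives (\ref{bal}), with finite terms.

Each side of (\ref{bal}) is the integral of $\varphi$ against a nonnegative
Borel measure on $\Omega$. On the left it is $f_t+\nu F_t$, and on the right it
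is the image of $|v-v_*|^\gamma F_t(dv)f_0(dv_*)\beta(d\theta)$ under $v'$, both
restricted to $\Omega$. These measures have the same finite integrals against
nonnegative Lipschitz functions with compact support in $\Omega$. Hence they are
locally finite on $\Omega$, and equal.
\end{proof}

Bounding the left side of (\ref{bal}) by the right side gives a density outside
$C$. The collision argument is that of \cite[Lemmas 4 and 5]{f08}.

\begin{lem}\label{outside}
For every $t\geq0$, the restriction of $f_t$ to $\rd\setminus C$ is absolutely
continuous.
\end{lem}

\begin{proof}
Let $N\subset[0,\infty)\setminus\{1\}$ be a Lebesgue-null Borel set and let
$\varphi(v)=\indiq_N(|v|^2)$. If $v\neq0$, then $r\sin\theta\neq0$ in
(\ref{polar}). As $\sin\alpha$ has a density, $|v'|^2\notin N$ for a.e.
$\alpha$, so $G\varphi(v)=0$. Therefore (\ref{bal}) yields
$$
f_t(\{|v|^2\in N\})\leq F_t(\{0\})\,G\varphi(0),
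\qquad\hbox{where}\quad
G\varphi(0)=\int\beta(d\theta)\indiq_N(\sin^2\tfrac\theta2)\leq\Lambda.
$$
For $N=\{0\}$ we have $G\varphi(0)=0$. Thus $f_t(\{0\})=0$ for all $t$, and so
$F_t(\{0\})=0$. It follows that $f_t(\{|v|^2\in N\})=0$ for every $N$ as above.
Since $f_t$ is radially symmetric, polar coordinates give the claim.
\end{proof}

Bounding the right side of (\ref{bal}) by the left side removes the mass on $C$.

\begin{lem}\label{circle}
For a.e. $t>0$, $f_t(C)=0$.
\end{lem}

\begin{proof}
Take $\varphi=\min(\rho,1)^p$. Then $\varphi\leq1$, and $\nu\varphi\leq K$ by
(\ref{b1}), so (\ref{bal}) gives
\begin{equation}\label{finite}
\la F_t,G\varphi\ra\leq1+Kt .
\end{equation}
Now let $v\in C$. By (\ref{polar}), $|v-v_*|\leq|\alpha|$ and
$|v'|^2=1+\sin\theta\sin\alpha\leq2$. Hence
$\rho(v')=|\sin\theta\sin\alpha|/(1+|v'|)\geq|\sin\theta\sin\alpha|/3$, and
$$
G\varphi(v)\geq\frac{1}{2\pi\,3^p}\int\beta(d\theta)|\sin\theta|^p
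\int_{-\pi}^{\pi}\frac{|\sin\alpha|^p}{|\alpha|^{1+p}}\,d\alpha=\infty .
$$
So (\ref{finite}) forces $F_t(C)=\int_0^tf_s(C)\,ds=0$ for every $t$.
\end{proof}

{\it Proof of Theorem \ref{main}.} Combine Proposition \ref{exist} with Lemmas
\ref{outside} and \ref{circle}.\qed

\vip

It remains to construct a solution, which we do as in \cite{f08}.

\vip

{\it Proof of Proposition \ref{exist}.}
The operator $L_\e$ generates a Markov jump process with jump rate at most
$\Lambda\e^\gamma$. Let $f^\e_t$ be its law at time $t$, starting from $f_0$.
It is radially symmetric, because $L_\e$ commutes with rotations, and for
bounded Borel $\varphi$,
\begin{equation}\label{lbee}
\la f^\e_t,\varphi\ra=\la f_0,\varphi\ra+\int_0^t\la f^\e_s,L_\e\varphi\ra\,ds .
\end{equation}
By (\ref{b2}), $|\la f^\e_t-f^\e_s,\varphi\ra|\leq\kappa|t-s|$ for bounded
$1$-Lipschitz $\varphi$. Taking $s=0$, $\varphi=\min(|v|,k)$ and $k\to\infty$,
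we also get $\la f^\e_t,|v|\ra\leq1+\kappa t$. By the theorems of Prokhorov and
Ascoli, there is a sequence $\e\to0$ along which $f^\e_t$ converges weakly for
every $t$. The limits $f_t$ are radially symmetric probability measures, with
$\la f_t,|v|\ra\leq1+\kappa t$.

Let $\varphi$ be bounded and $1$-Lipschitz. Each $L_\e\varphi$ is continuous.
By (\ref{b2}), $L_\e\varphi\to L\varphi$ uniformly, so $L\varphi$ is bounded and
continuous. We may thus pass to the limit in (\ref{lbee}), obtaining
(\ref{lbe}). For an unbounded $1$-Lipschitz $\varphi$, apply this to
$\varphi_k=\max(-k,\min(\varphi,k))$ and let $k\to\infty$. Dominated convergence
applies, since $|\varphi_k|\leq|\varphi|$, $|L\varphi_k|\leq\kappa$, and
$L\varphi_k\to L\varphi$ pointwise by (\ref{dom}) below.\qed

\section{Appendix}

{\it Proof of (\ref{b1}) and (\ref{b2}).}
For $r\geq0$ and $|\alpha|\leq\pi$, we have $|r-e^{i\alpha}|\geq|r-1|$, and
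therefore $2|r-e^{i\alpha}|\geq|1-e^{i\alpha}|\geq2|\alpha|/\pi$. So for every
nonincreasing $h:(0,\infty)\to[0,\infty)$,
\begin{equation}\label{h}
\int_\rd f_0(dv_*)h(|v-v_*|)\leq\int_0^1h(\max(\rho(v),x))\,dx
\leq\int_0^1h(x)\,dx .
\end{equation}
With $h(x)=x^{-1-p}$, the first inequality gives (\ref{b1}), because
$\int_0^\infty\max(\rho,x)^{-1-p}dx=(1+1/p)\rho^{-p}$.
Next, $|v'-v|\leq|v-v_*|$, so that for $1$-Lipschitz $\varphi$,
\begin{equation}\label{dom}
|v-v_*|^\gamma\,|\varphi(v')-\varphi(v)|\leq|v-v_*|^{-p}.
\end{equation}
Taking $h(x)=x^{-p}$ in (\ref{h}) shows that the right side is $f_0$-integrable
and gives the first two bounds in (\ref{b2}). Taking
$h(x)=x^{-p}\indiq_{\{x\leq\e\}}$ gives the third.\qed

\vip

The proof of Theorem \ref{main} is now complete. We end with the extension to
all positive times.

\vip

{\it Proof of Proposition \ref{all}.}
We use the solution built in Proposition \ref{exist}. For probability measures,
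write $\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$. For $\tau>0$, let
$q_\tau=\min(1,\tau K\rho^{-p})$, with $q_\tau=1$ on $C$. This function is
continuous on $\rd$. By (\ref{b1}), the process generated by $L_\e$ and started
at $v$ jumps before time $\tau$ with probability at most $q_\tau(v)$. Since
Markov kernels do not increase $\|\cdot\|$, we get, for $0\leq s\leq t$,
$$
\|f^\e_{t+\tau}-f^\e_t\|\leq\|f^\e_{s+\tau}-f^\e_s\|\leq\la f^\e_s,q_\tau\ra .
$$
The total variation distance is lower semicontinuous under weak convergence, so
$$
\sup_{t\geq s}\|f_{t+\tau}-f_t\|\leq\la f_s,q_\tau\ra
\longrightarrow f_s(C)\qquad\hbox{as }\tau\to0 .
$$
By Lemma \ref{circle}, there are arbitrarily small $s>0$ with $f_s(C)=0$. Hence
$t\mapsto f_t$ is continuous in total variation on $(0,\infty)$. In particular,
$t\mapsto f_t(C)$ is continuous there. As it vanishes almost everywhere, it
vanishes for all $t>0$, and Lemma \ref{outside} concludes the proof.\qed

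\begin{thebibliography}{9}

\bibitem{advw} R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg,
{\it Entropy dissipation and long-range interactions},
Arch. Ration. Mech. Anal. 152 (2000), 327--355.

\bibitem{cr} A. Y. Chen, E. Renshaw,
{\it Existence and uniqueness criteria for conservative uni-instantaneous
denumerable Markov processes},
Probab. Theory Related Fields 94 (1993), 427--456.

\bibitem{dw} L. Desvillettes, B. Wennberg,
{\it Smoothness of the solution of the spatially homogeneous Boltzmann equation
without cutoff},
Comm. Partial Differential Equations 29 (2004), 133--155.

\bibitem{f08} N. Fournier,
{\it A new regularization possibility for the Boltzmann equation with soft
potentials},
Kinet. Relat. Models 1 (2008), 405--414. Statement numbers refer to
arXiv:0712.3458.

\bibitem{f15} N. Fournier,
{\it Finiteness of entropy for the homogeneous Boltzmann equation with measure
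initial condition},
Ann. Appl. Probab. 25 (2015), 860--897.

\bibitem{mwy} Y. Morimoto, S. Wang, T. Yang,
{\it Measure valued solutions to the spatially homogeneous Boltzmann equation
without angular cutoff},
J. Stat. Phys. 165 (2016), 866--906.

\bibitem{reuter} G. E. H. Reuter,
{\it Remarks on a Markov chain example of Kolmogorov},
Z. Wahrscheinlichkeitstheorie verw. Gebiete 13 (1969), 315--320.

\bibitem{villani} C. Villani,
{\it A review of mathematical topics in collisional kinetic theory},
Handbook of Mathematical Fluid Dynamics, Vol. I, North-Holland, 2002, 71--305.

\end{thebibliography}

\end{document}
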